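\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PerfMatch}{\mathrm{PerfMatch}}
\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\CeqP}{\mathsf{C_{=}P}}
\newcommand{\sharpSAT}{\mathsf{\#SAT}}
\newcommand{\ETH}{\mathsf{ETH}}
\newcommand{\sharpETH}{\mathsf{\#ETH}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\del}[1]{\langle #1\rangle}

\begin{document}

\title{Permanent weight loss, one edge at a time:\\
A short proof of parity separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\PerfMatch(G)$ for the total weight of the perfect matchings of a graph $G$, where a matching weighs the product of its edge-weights. Curticapean's parity separation lemma turns any graph $G$ with edge-weights $\pm1$ into unweighted graphs $G_1,G_2$ of linear size with
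\[
\PerfMatch(G)=\PerfMatch(G_1)-\PerfMatch(G_2).
\]
We prove this lemma by a short induction on the number of negative edges. The inductive step adds four vertices and is checked by listing seven ways to match three of them. No Holant problems, vertex-weights or parity constraints are needed.

A six-vertex variant of the step preserves bipartiteness, which answers a question of Curticapean. His three applications therefore hold already for simple bipartite graphs:
\begin{enumerate}
\item Counting perfect matchings is $\sharpP$-complete.
\item Testing whether two graphs have equally many perfect matchings is $\CeqP$-complete.
\item These problems have no $2^{o(m)}$ time algorithms on $m$-edge graphs, assuming $\sharpETH$ and $\ETH$, respectively.
\end{enumerate}
We also include a short reduction from $\sharpSAT$ to the $\pm1$-weighted problem.
\end{abstract}

\section{Introduction}

Valiant's theorem that counting perfect matchings is $\sharpP$-complete \cite{Val79a} concerns unweighted graphs, but its proof passes through negative weights. A formula is first encoded by a graph $G$ with edge-weights $w$, in such a way that unwanted matchings cancel in the sum
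\[
\PerfMatch(G):=\sum_{M}\ \prod_{e\in M}w(e)
\]
over all perfect matchings $M$ of $G$. The weights must then be removed again. Curticapean \cite{Cur16} discovered that this can be done at the price of one subtraction and a constant factor in size.

\begin{lem}[Parity separation \cite{Cur16}]\label{lem:main}
Given a graph $G$ with $n$ vertices, $m$ edges and edge-weights $\pm1$, one can compute in time $\OO(n+m)$ unweighted graphs $G_1$ and $G_2$ with $\OO(n+m)$ vertices and edges that satisfy
\[
\PerfMatch(G)=\PerfMatch(G_1)-\PerfMatch(G_2).
\]
\end{lem}

His proof is set in the Holant framework and has three stages. A gadget first moves the signs from edges to vertices, which yields a weighted sum over all matchings, perfect or not. This sum is then split into two Holants, according to the parities of the numbers of unmatched vertices of each weight. Finally, the parity constraints are implemented by matchgates. We know of no simpler proof in the literature.

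Our proof replaces these stages by a single local operation. We keep one graph $H$ with two marked vertices $p,p'$, and we maintain the invariant
\[
\PerfMatch(G)=\PerfMatch(H-p)-\PerfMatch(H-p').
\]
A negative edge of $H$ can be made positive without harming the invariant, provided that we attach four new vertices and move the marks onto two of them. Once no negative edge is left, the invariant is the statement of the lemma.

Any gadget that maintains the invariant will do, and we also give a bipartite one. The final section of \cite{Cur16} asks whether the method can reach bipartite graphs, and the following lemma shows that it can.

\begin{lem}[Bipartite version]\label{lem:bip}
If $G$ is bipartite, then $G_1$ and $G_2$ in Lemma~\ref{lem:main} can be taken to be simple and bipartite, within the same bounds.
\end{lem}

The rest of this introduction goes through the applications from \cite{Cur16}. We state them for bipartite graphs, which implies the versions for general graphs.

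\subsection{$\sharpP$-completeness with one subtraction}

Hardness proofs in the style of Valiant have two steps.

\subsubsection*{First step: Introducing signs}

One constructs from a $3$-CNF formula $\varphi$ a weighted bipartite graph whose value is a known multiple of $\sharpSAT(\varphi)$, the number of satisfying assignments. This is due to Valiant \cite{Val79a}, and constructions of linear size appear in \cite{DHMTW14,Cur16}. We give one that also handles differences of two counts easily. It uses the customary variable and clause gadgets, both obtained from one polynomial identity.

\subsubsection*{Second step: Removing signs}

Three methods are surveyed in \cite{Cur16}.
\begin{enumerate}
\item \textbf{Modular arithmetic} \cite{Val79a,Zan91} replaces $-1$ by a large positive number that is congruent to it.
\item \textbf{Polynomial interpolation}, as used in \cite{DHMTW14}, recovers the value at weight $-1$ from the values at many nonnegative weights.
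\item \textbf{Parity separation} \cite{Cur16} needs just two instances, both of linear size.
\end{enumerate}
With Lemma~\ref{lem:bip}, the third method recovers Valiant's theorem in its original, bipartite form.

\begin{thm}[Valiant \cite{Val79a}]\label{thm:sharpP}
Counting perfect matchings in simple unweighted bipartite graphs is $\sharpP$-complete under polynomial-time Turing reductions.
\end{thm}

\subsection{$\CeqP$-completeness with one subtraction}

A language $L$ belongs to $\CeqP$ if there are $f,g\in\sharpP$ such that $L=\{x: f(x)=g(x)\}$. Curticapean \cite{Cur16} showed that comparing the numbers of perfect matchings of two general graphs is complete for this class. For bipartite graphs, Chan and Pak \cite{CP23} proved that the problem lies outside the polynomial hierarchy unless that hierarchy collapses. We obtain completeness in the bipartite case as well, which appears to be new. In matrix language, it concerns the question whether two $0/1$ matrices have the same permanent.

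\begin{thm}\label{thm:CeqP}
Deciding whether two simple unweighted bipartite graphs have the same number of perfect matchings is $\CeqP$-complete under polynomial-time many-one reductions.
\end{thm}

\subsection{Tight lower bounds with one subtraction}

The exponential-time hypothesis $\ETH$ \cite{IPZ01} excludes $2^{o(n)}$ time algorithms for the satisfiability of $3$-CNF formulas with $n$ variables. Its counting version $\sharpETH$ \cite{DHMTW14} excludes them for $\sharpSAT$. A tight bound for counting perfect matchings under $\sharpETH$ was first obtained by block interpolation \cite{Cur15}. It was reproved in \cite{Cur16}, together with a bound for the equality problem on general graphs. Our reductions have linear size, so they give both bounds.

\begin{thm}\label{thm:ETH}
Consider simple unweighted bipartite graphs with at most $m$ edges. Assuming $\sharpETH$, their perfect matchings cannot be counted in time $2^{o(m)}$. Assuming $\ETH$, one cannot decide in time $2^{o(m)}$ whether two such graphs have the same number of perfect matchings.
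\end{thm}

\subsection*{Organization of this paper}

Section~\ref{sec:prelim} fixes conventions. The complete proof of Lemma~\ref{lem:main} is Section~\ref{sec:general}, which relies on no other result. Section~\ref{sec:bip} treats bipartite graphs, and Section~\ref{sec:appl} derives the three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs have no loops but may have parallel edges. A graph is \emph{unweighted} if all its edges have weight~$1$. For distinct vertices $p,p'$ of a weighted graph $H$, we abbreviate
\[
\Delta(H;p,p'):=\PerfMatch(H-p)-\PerfMatch(H-p').
\]

\subsection{Formulas}

The applications use two standard facts about $3$-CNF formulas with $n$ variables and $m$ clauses.
\begin{itemize}
\item \emph{Parsimonious Cook--Levin theorem} \cite{Sim75,Val79b}. For each $f\in\sharpP$, there is a polynomial-time map from inputs $x$ to $3$-CNF formulas $\varphi_x$ with $f(x)=\sharpSAT(\varphi_x)$.
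\item \emph{Sparsification} \cite{IPZ01,DHMTW14}. Under $\ETH$, satisfiability cannot be decided in time $2^{o(n+m)}$. Under $\sharpETH$, satisfying assignments cannot be counted in time $2^{o(n+m)}$.
\end{itemize}
We may assume that each clause lists exactly three literals and that each variable occurs. To achieve this, repeat literals and add at most $n$ clauses of the form $x\vee x\vee\neg x$. Neither operation changes $\sharpSAT$, and afterwards $n\le 3m$.

\section{The one-edge technique}\label{sec:technique}

\subsection{General graphs}\label{sec:general}

Since $-1=1-2$, we can give a negative edge $uv$ the weight $+1$ if we also subtract twice the matchings that use it. The factor $2$ will come from the two ways of matching $u,v$ to a pair of new vertices $a,a'$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=0pt,minimum size=6mm,font=\small},
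  old/.style={fill=black!15}]
\begin{scope}
\node[old] (p) at (-1.6,1.9) {$p$};
\node[old] (pp) at (-1.6,-1.9) {$p'$};
\node (q) at (1.6,1.9) {$q$};
\node (qq) at (1.6,-1.9) {$q'$};
\node (a) at (0,1) {$a$};
\node (aa) at (0,-1) {$a'$};
\node[old] (u) at (-1.1,0) {$u$};
\node[old] (v) at (1.1,0) {$v$};
\draw (p)--(a)--(q)--(p) (pp)--(aa)--(qq)--(pp) (u)--(a)--(v)--(aa)--(u);
\draw[dashed] (u)--(v);
\end{scope}
\begin{scope}[xshift=7cm]
\node[old] (P) at (157.5:2.1) {$p$};
\node (A) at (112.5:2.1) {$a$};
\node (B) at (67.5:2.1) {$b$};
\node (QQ) at (22.5:2.1) {$q'$};
\node[old] (PP) at (-22.5:2.1) {$p'$};
\node (AA) at (-67.5:2.1) {$a'$};
\node (BB) at (-112.5:2.1) {$b'$};
\node (Q) at (-157.5:2.1) {$q$};
\node[old] (U) at (-0.8,0) {$u$};
\node[old] (V) at (0.8,0) {$v$};
\draw (Q)--(P)--(A)--(B) (QQ)--(PP)--(AA)--(BB) (A)--(U)--(AA) (B)--(V)--(BB);
\draw (B) to[bend left=18] (QQ) (B) to[bend right=18] (QQ);
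\draw (BB) to[bend left=18] (Q) (BB) to[bend right=18] (Q);
\draw[dashed] (U)--(V);
\end{scope}
\end{tikzpicture}
\caption{The gadgets of Lemma~\ref{lem:step} (left) and Lemma~\ref{lem:bipstep} (right). White vertices and solid edges are new. The dashed edge changes its weight from $-1$ to $+1$.}
\label{fig:gadgets}
\end{figure}

\begin{lem}\label{lem:step}
Let $u,v,p,p'$ be distinct vertices of a weighted graph $H$, and let $e=uv$ be an edge of weight $-1$. Form $H^*$ by giving $e$ the weight $+1$ and adding vertices $a,a',q,q'$ with ten edges of weight~$1$: the triangles $paq$ and $p'a'q'$, and the four edges between $\{u,v\}$ and $\{a,a'\}$. Then
\[
\Delta(H^*;q,q')=\Delta(H;p,p').
\]
\end{lem}

\begin{proof}
Let $H^+$ be $H$ with $e$ given the weight $+1$, and write $\del{S}:=\PerfMatch(H^+-S)$ for vertex sets~$S$. Passing from $H^+$ back to $H$ negates the matchings that use $e$, so
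\begin{equation}\label{eq:target}
\Delta(H;p,p')=\bigl(\del{p}-2\del{p,u,v}\bigr)-\bigl(\del{p'}-2\del{p',u,v}\bigr).
\end{equation}

A perfect matching of $H^*-q$ matches $a,a',q'$ by new edges. These edges cover some set $S$ of old vertices, and the rest is a perfect matching of $H^+-S$. If $q'$ is matched to $a'$, then $a$ is matched to $p$, $u$ or $v$. Otherwise $q'$ is matched to $p'$, and $(a,a')$ is matched to $(p,u)$, $(p,v)$, $(u,v)$ or $(v,u)$. Hence
\begin{align*}
\PerfMatch(H^*-q)&=\del{p}+2\del{p',u,v}+R,\\
\PerfMatch(H^*-q')&=\del{p'}+2\del{p,u,v}+R,
\end{align*}
where $R=\del{u}+\del{v}+\del{p,p',u}+\del{p,p',v}$. The second line is the same count with primed and unprimed letters exchanged. Subtracting gives \eqref{eq:target}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $H$ be the disjoint union of $G$, an isolated vertex $p$, and an edge $p'r$ of weight $1$. Then $\PerfMatch(H-p)=\PerfMatch(G)$ and $\PerfMatch(H-p')=0$, so $\Delta(H;p,p')=\PerfMatch(G)$.

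Apply Lemma~\ref{lem:step} to each of the $k\le m$ negative edges of $G$ in turn, each time renaming $(H^*;q,q')$ as $(H;p,p')$. This is allowed because $p$ and $p'$ are never vertices of $G$. Each round takes constant time and preserves $\Delta$. The final graph $H$ is unweighted and has $n+4k+3$ vertices and $m+10k+1$ edges. Output $G_1=H-p$ and $G_2=H-p'$.
\end{proof}

The construction creates no parallel edges, so $G_1$ and $G_2$ are simple whenever $G$ is.

Some ingredients have precedents. Terms that cover only one endpoint of a negative edge also cancel in the gadget of \cite{Cur16}. Triangles are a classical means of imposing parity constraints on perfect matchings \cite{Fis66,Val08}. Unrolling our induction produces two chains of them, so the output graphs are related to Curticapean's, although the proof does not use this. Carrying a formal difference along a computation, so as to subtract only once, is familiar from arithmetic circuits \cite{Val80}.

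\subsection{Bipartite graphs}\label{sec:bip}

To preserve bipartiteness, we trade the two triangles for one cycle of length eight.

\begin{lem}\label{lem:bipstep}
Lemma~\ref{lem:step} remains true if we instead add vertices $a,a',b,b',q,q'$ and the following edges of weight $1$: the cycle $p\,a\,b\,q'\,p'\,a'\,b'\,q\,p$, second copies of $bq'$ and $b'q$, and the edges $ua,ua',vb,vb'$.
\end{lem}

\begin{proof}
We use the same notation and list the ways to match $a,a',b,b',q'$ in $H^*-q$.

Suppose that $q'$ is matched to $b$, by either of the two edges. If $b'$ is matched to $a'$, then $a$ is matched to $p$ or $u$. Otherwise $b'$ is matched to $v$, and $(a,a')$ is matched to $(p,p')$, $(p,u)$ or $(u,p')$. This case contributes
\[
2\bigl(\del{p}+\del{u}+\del{p,p',v}+\del{p,u,v}+\del{p',u,v}\bigr).
\]

Suppose that $q'$ is matched to $p'$. Since $b$ and $b'$ cannot both be matched to $v$, the remaining new edges are $\{ab,a'b'\}$, $\{ap,bv,a'b'\}$, $\{au,bv,a'b'\}$ or $\{ab,a'u,b'v\}$. This case contributes
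\[
\del{p'}+\del{p,p',v}+2\del{p',u,v}.
\]

The gadget is again symmetric under exchanging primed and unprimed letters. With $R=2\del{u}+3\del{p,p',v}$, we obtain
\begin{align*}
\PerfMatch(H^*-q)&=2\del{p}+\del{p'}+2\del{p,u,v}+4\del{p',u,v}+R,\\
\PerfMatch(H^*-q')&=2\del{p'}+\del{p}+2\del{p',u,v}+4\del{p,u,v}+R.
\end{align*}
The difference is \eqref{eq:target}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bip}]
Run the proof of Lemma~\ref{lem:main} with Lemma~\ref{lem:bipstep} as the step, and maintain a bipartition of $H$ with $p$ and $p'$ on the same side. Initially, one can be found in linear time. In each round, let $u$ be the endpoint of the negative edge that lies on the side of $p$. Put $b,b'$ on this side and $a,a',q,q'$ on the other. All new edges then cross the bipartition, and the new marked vertices $q,q'$ share a side.

Finally, replace each edge $xy$ of $G_1$ and $G_2$ by a path $xsty$. The resulting graphs are simple and bipartite. A perfect matching contains either $st$ or both $xs$ and $ty$, so the counts are unchanged.
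\end{proof}

\section{The technique at work}\label{sec:appl}

\subsection{Completeness for $\sharpP$}

We describe signed bipartite graphs algebraically. A \emph{form} is a sum of terms $\pm z$, where the $z$ are indeterminates and repetitions are allowed. Given forms $L_1,\dots,L_N$ over a set $Z$ of $N$ indeterminates, their \emph{graph} has a vertex for each index $i$ and for each $z\in Z$. Every term $\pm z$ of $L_i$ gives an edge of weight $\pm1$ between $i$ and $z$. Expanding the product shows the classical fact that $\PerfMatch$ of this graph is the coefficient of $\prod_{z\in Z}z$ in $L_1\cdots L_N$.

The next identity turns a sum of two products of forms into a single product.

\begin{lem}\label{lem:sum}
Let $K_1,\dots,K_d$ and $L_1,\dots,L_d$ be forms, with $d\ge1$. Let $y_1,\dots,y_d$ be new indeterminates, and set $y_{d+1}=y_1$. Then the coefficient of $y_1\cdots y_d$ in
\[
\prod_{j=1}^d\,(y_j+K_j+y_{j+1}-L_j)\,(y_j+K_j-y_{j+1}+L_j)
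\]
equals $2^d\,(K_1\cdots K_d+L_1\cdots L_d)$.
\end{lem}

\begin{proof}
The $j$-th factor is $(y_j+K_j)^2-(y_{j+1}-L_j)^2$. Squares of the $y_i$ cannot contribute to $y_1\cdots y_d$, so each of the $d$ factors must supply one of its terms of degree one in the $y_i$. These terms are $2y_jK_j$ and $2y_{j+1}L_j$. If one factor supplies its second term, then so must the cyclically next one, as no $y_i$ may repeat. Thus either all factors supply the first term or all supply the second.
\end{proof}

\begin{lem}\label{lem:sat}
From a $3$-CNF formula $\varphi$ with $m$ clauses, one can compute in polynomial time $12m$ forms over $12m$ indeterminates, with at most five terms each, whose graph $G$ satisfies $\PerfMatch(G)=2^{6m}\cdot\sharpSAT(\varphi)$.
\end{lem}

\begin{proof}
Introduce indeterminates $t_o,f_o$ for each of the $3m$ occurrences $o$ of literals. For a variable $x$ and $c\in\{0,1\}$, define a monomial $M_{x,c}$ with one factor for each occurrence $o$ of $x$ or $\neg x$. This factor is $t_o$ if setting $x=c$ makes the literal true, and $f_o$ otherwise. With $x$ ranging over variables and $C$ over clauses, let
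\[
P=\prod_{x}\bigl(M_{x,0}+M_{x,1}\bigr)\cdot\prod_{C}\Bigl(\prod_{o\in C}(t_o+f_o)-\prod_{o\in C}t_o\Bigr).
\]

The coefficient of $\prod_o t_of_o$ in $P$ is $\sharpSAT(\varphi)$. Indeed, the first product has one monomial per assignment, and this monomial contains exactly one of $t_o,f_o$ for each $o$. The factor of a clause $C$ must supply the other one for each $o\in C$. It offers every such choice once, except for $\prod_{o\in C}t_o$. That choice is needed precisely when the assignment violates $C$.

Each variable factor and each clause factor is a sum of two products of equally many forms, once the minus sign is moved into a form. The degrees of these factors add up to $6m$. Replace each of them by the product from Lemma~\ref{lem:sum}, using separate new indeterminates. This gives $12m$ forms with at most five terms, adds $6m$ indeterminates, and multiplies the coefficient of the product of all indeterminates by $2^{6m}$.
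\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharpP}]
Membership in $\sharpP$ is clear. By Lemmas~\ref{lem:sat} and~\ref{lem:bip}, a formula $\varphi$ with $m$ clauses yields in polynomial time simple unweighted bipartite graphs $G_1,G_2$ with $\OO(m)$ vertices and edges such that
\begin{equation}\label{eq:satdiff}
2^{6m}\cdot\sharpSAT(\varphi)=\PerfMatch(G_1)-\PerfMatch(G_2).
\end{equation}
Two oracle calls therefore determine $\sharpSAT(\varphi)$.
\end{proof}

\subsection{Completeness for $\CeqP$}

One more use of Lemma~\ref{lem:sum} subtracts two instances from each other.

\begin{proof}[Proof of Theorem~\ref{thm:CeqP}]
Membership holds by definition. For hardness, the parsimonious Cook--Levin theorem lets us reduce from the question whether $\sharpSAT(\varphi)=\sharpSAT(\psi)$ for given $3$-CNF formulas $\varphi,\psi$. By repeating clauses, we may assume that both have $m$ clauses.

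Lemma~\ref{lem:sat} gives forms $K_1,\dots,K_{12m}$ for $\varphi$ and $L_1,\dots,L_{12m}$ for $\psi$. Rename indeterminates so that both lists use the same $12m$ of them. Negate $L_1$ and apply Lemma~\ref{lem:sum}. We get $24m$ forms over $24m$ indeterminates, whose graph $G$ satisfies
\[
\PerfMatch(G)=2^{18m}\bigl(\sharpSAT(\varphi)-\sharpSAT(\psi)\bigr).
\]
The two graphs that Lemma~\ref{lem:bip} constructs from $G$ have equally many perfect matchings if and only if this number is zero.
\end{proof}

\subsection{Tight lower bounds under $\sharpETH$ and $\ETH$}

\begin{proof}[Proof of Theorem~\ref{thm:ETH}]
The graphs in \eqref{eq:satdiff} have size linear in the number of clauses of $\varphi$. Their numbers of perfect matchings determine $\sharpSAT(\varphi)$, and these numbers are equal exactly if $\varphi$ is unsatisfiable. A subexponential algorithm for either graph problem would thus solve the corresponding problem on formulas with $n$ variables and $m$ clauses in time $2^{o(n+m)}$. By sparsification, this contradicts $\sharpETH$ or $\ETH$, respectively.
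\end{proof}

\section{Conclusion and future work}

A difference $\PerfMatch(H-p)-\PerfMatch(H-p')$ can absorb a negative edge at constant cost. Repeating this step proves the parity separation lemma, and a second gadget extends it to bipartite graphs.

It would be interesting to find absorption steps for other counting problems. Together with a signed encoding of formulas, such a step would give $\CeqP$-hardness of the associated equality problem. A natural candidate, discussed in \cite{Cur16}, is the number of topological orderings of a directed acyclic graph.

\begin{thebibliography}{99}

\bibitem{CP23}
S.~H. Chan and I.~Pak.
Computational complexity of counting coincidences.
arXiv:2308.10214, 2023.

\bibitem{Cur15}
R.~Curticapean.
Block interpolation: A framework for tight exponential-time counting complexity.
In \emph{ICALP 2015}, pages 380--392.

\bibitem{Cur16}
R.~Curticapean.
Parity separation: A scientifically proven method for permanent weight loss.
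In \emph{ICALP 2016}, LIPIcs 55, pages 47:1--47:14. arXiv:1511.07480.

\bibitem{DHMTW14}
H.~Dell, T.~Husfeldt, D.~Marx, N.~Taslaman, and M.~Wahl\'en.
Exponential time complexity of the permanent and the Tutte polynomial.
\emph{ACM Trans. Algorithms}, 10(4):21, 2014.

\bibitem{Fis66}
M.~E. Fisher.
On the dimer solution of planar Ising models.
\emph{J. Math. Phys.}, 7:1776--1781, 1966.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{Sim75}
J.~Simon.
\emph{On some central problems in computational complexity}.
PhD thesis, Cornell University, 1975.

\bibitem{Val79a}
L.~G. Valiant.
The complexity of computing the permanent.
\emph{Theoret. Comput. Sci.}, 8(2):189--201, 1979.

\bibitem{Val79b}
L.~G. Valiant.
The complexity of enumeration and reliability problems.
\emph{SIAM J. Comput.}, 8(3):410--421, 1979.

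\bibitem{Val80}
L.~G. Valiant.
Negation can be exponentially powerful.
\emph{Theoret. Comput. Sci.}, 12:303--314, 1980.

\bibitem{Val08}
L.~G. Valiant.
Holographic algorithms.
\emph{SIAM J. Comput.}, 37(5):1565--1594, 2008.

\bibitem{Zan91}
V.~Zank\'o.
\#P-completeness via many-one reductions.
\emph{Int. J. Found. Comput. Sci.}, 2(1):77--82, 1991.

\end{thebibliography}

\end{document}
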